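\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}

\newcommand{\fX}{\mathfrak{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
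\newcommand{\End}{\mathrm{End}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CP}{\C\mathrm{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\quot}{/\!\!/}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\tnu}{\tilde{\nu}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\title[Logarithmic stability for character varieties]{Homotopy groups of character varieties and logarithmic stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a non-Abelian free group or the fundamental group of a closed orientable surface of genus at least $2$, and let $G_n$ be $\SU(n)$ or $\SL(n,\C)$. For every $n\geqs 15$ we compute the homotopy groups of the character variety $\fX_\Gamma(G_n)$ in the full range in which they are stable. They agree with those of a point, respectively of $\CP^\infty$, below an explicit degree $c(n)$, and the group in degree $c(n)$ is finite and non-zero. The number $c(n)$ does not depend on $\Gamma$ and differs from $3\log_2 n+3$ by less than $1$. Thus the integral stable range is logarithmic in $n$, although the rational one is at least linear. We also find the range at each prime, and we determine the stable moduli space of complex representations of a closed surface group.
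\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact, connected, orientable surface, possibly with boundary, whose fundamental group $\Gamma$ is non-Abelian. This article concerns the homotopy groups of the character varieties
$$\fX_\Gamma(G)=\Hom(\Gamma,G)\quot G.$$
We use the orbit space when $G$ is compact, and the GIT quotient with its Euclidean topology when $G$ is complex reductive. Throughout, $G_n$ denotes either $\SU(n)$ or $\SL(n,\C)$. For closed $\Sigma$, the space $\fX_\Gamma(G_n)$ is the singular moduli space of semistable vector bundles, respectively Higgs bundles, of rank $n$ with trivial determinant.

Lawton and Ramras \cite{LR} showed that $\fX_\Gamma(G_n)$ is simply connected, and is homotopy equivalent to the universal cover of the $\Un(n)$-- or $\GL(n,\C)$--character variety. Adding trivial representations defines the stable moduli space $\fX_\Gamma(G_\infty)=\colim_n\fX_\Gamma(G_n)$. Building on \cite{Ra2}, they proved that $\fX_\Gamma(\SU)\simeq\CP^\infty$ when $\Sigma$ is closed. For free groups the stable moduli space is contractible, by work of Lawson \cite{Lawson}. These limiting results do not say how many homotopy groups of a given character variety are stable, and for closed surfaces they do not cover $\SL(n,\C)$. We settle both points.

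For a prime $p$ and an integer $n\geqs2$, let $j\geqs 0$ be the integer with $2p^j\leqs n<2p^{j+1}$, and set
$$c_p(n)=(2p-1)j+2+\min\left\{\lfloor n/p^j\rfloor+\lceil n/p^j\rceil,\ 2p+2\right\},\qquad c(n)=\min_p c_p(n).$$
For instance, $c_2(n)$ is $3k+3$ if $n=2^k$, it is $3k+4$ if $2^k<n<3\cdot2^{k-1}$, and it is $3k+5$ if $3\cdot 2^{k-1}\leqs n<2^{k+1}$. One has (Remark~\ref{numerics})
$$3\log_2n+2<c(n)<3\log_2n+4.$$
Let $K_\Sigma=\CP^\infty$ if $\Sigma$ is closed, and let $K_\Sigma$ be a point otherwise. Our main result is the following.

\begin{alphatheorem}\label{A}
Let $n\geqs15$. Then
$$\pi_i(\fX_\Gamma(G_n))\cong\pi_i(K_\Sigma)\quad\text{for } i<c(n),$$
and $\pi_{c(n)}(\fX_\Gamma(G_n))$ is a non-trivial finite group. The primes dividing its order are exactly those with $c_p(n)=c(n)$.
\end{alphatheorem}

For example, in genus at least $2$ the variety $\fX_\Gamma(\SL(1024,\C))$ has $\pi_2=\Z$ and $\pi_i=0$ for $3\leqs i\leqs32$, while $\pi_{33}$ contains an element of order $2$. Rationally, it has the homotopy groups of $\CP^\infty$ in all degrees below $1024$. By \cite{LR}, the groups $\pi_i$ with $i\geqs2$ are the same for $\Un(n)$ and $\GL(n,\C)$. For $2\leqs n\leqs14$ we obtain the isomorphism in Theorem~\ref{A} for $i<n$, but we do not locate the first unstable group.

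Theorem~\ref{A} follows from a statement at each prime.

\begin{alphatheorem}\label{B}
Let $p$ be a prime and let $n\geqs2$.
\begin{enumerate}
\item The stable moduli space $\fX_\Gamma(G_\infty)$ is weakly equivalent to $K_\Sigma$.
\item After localization at $p$, the map $\fX_\Gamma(G_n)\to\fX_\Gamma(G_\infty)$ is $\min\{n,c_p(n)\}$--connected.
\item If $c_p(n)<n$, then $\pi_{c_p(n)}(\fX_\Gamma(G_n))$ contains an element of order $p$. This holds for every finitely generated group $\Gamma$ that surjects onto the free group $F_2$.
\end{enumerate}
\end{alphatheorem}

The new case of (1) is that of $\SL(n,\C)$ and a closed surface. Parts (1) and (2) are proven in Section~\ref{stable-sec}, and part (3) in Section~\ref{sharp-sec}.

Fundamental groups of character varieties were computed in \cite{LR,BLR}. Florentino, Lawton and Ramras \cite{FLR} proved that $\pi_2(\fX_\Gamma(G_n))=0$ for free $\Gamma$. Higher homotopy groups are known in a linear range for the smooth or stable loci \cite{DU,BGG,FLR,GLR}, where they exhibit Bott periodicity and are quite different from the groups above. The rational cohomology for $\SU(2)$ was computed in \cite{CLM,Baird}. Homological stability is known for the representation spaces $\Hom(\Gamma,\Un(n))$ \cite{Ra2,Gr2}, and rationally for free Abelian groups \cite{RS}. To our knowledge, no integral stable range was known for the singular quotients in Theorem~\ref{A}.

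The logarithm comes from the singularities. A representation $\rho^{\oplus m}$, with $\rho$ irreducible, has stabilizer $\PU(m)$ modulo the center, and its effect on the quotient is measured by the space
$$\Lambda_m=S^{\infty\mathfrak{su}(m)}/\Un(m).$$
In Section~\ref{Lambda-sec} we show that the mod $p$ cohomology of $\Lambda_{p^k}$ begins in degree exactly $(2p-1)k+3$. Sections~\ref{systems-sec} and~\ref{range-sec} pass from this calculation to character varieties by means of iterated bar constructions, and Section~\ref{rep-sec} supplies the estimates needed for representation spaces.

The use of bar constructions to prove stability follows the ideas of \cite{KM,GKRW}. The comparison of strict and homotopy orbits is in the spirit of Lawson's work \cite{Lawson}. The first half of Lemma~\ref{RN} is a form of the comparison between rank and symmetric power filtrations due to Arone and Lesh \cite{AL}; see \cite{Gr1} for its relation to commuting matrices.

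\section{Additive systems and isotropy}\label{systems-sec}

In this section we set up two filtrations. Fix a prime $p$, and let $\F$ be an algebraic closure of $\F_p$. Cohomology has coefficients in $\F$ unless otherwise indicated.

Let $\gamma_1,\dots,\gamma_r$ be standard generators of $\Gamma$, and put $J=\Hom(\Gamma,\C^*)\cong(\C^*)^r$. A \emph{character} will mean a rank one local system of $\F$--vector spaces on $J$. Each character has finite order prime to $p$. Our spaces of representations are locally compact and semi-algebraic. They map to $J$ by the determinant, and we pull characters back along this map. For such a space $A$, define
$$\nu(A)=\inf\{i: H^i_c(A;\cL)\neq0\text{ for some character }\cL\}.$$
For a pointed space $P$, let $\tnu(P)=\inf\{i:\wt H^i(P)\ne0\}$. If $A'\subset A$ is closed, with complement $A''$, the long exact sequence gives
\begin{equation}\label{rules}
\begin{gathered}
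\nu(A)\geqs\min\{\nu(A'),\nu(A'')\},\\
\nu(A'')\geqs\min\{\nu(A),\nu(A')+1\},\qquad \nu(A')\geqs\min\{\nu(A),\nu(A'')-1\}.
\end{gathered}
\end{equation}
The K\"unneth theorem gives $\nu(A_1\times A_2)\geqs\nu(A_1)+\nu(A_2)$, and the Leray spectral sequence gives $\nu(\Un(n)\times_LA)\geqs\nu(A)$ for a closed subgroup $L\leqs\Un(n)$. We write $A^+$ for the one-point compactification. Compact semi-algebraic sets with a semi-algebraic action of a compact group are equivariant CW complexes \cite{PS}.

\begin{definition}
An \emph{additive system} $Y$ is a sequence of $\Un(n)$--invariant, locally compact, semi-algebraic sets
$$Y_n\subset\Hom(\Gamma,\GL(n,\C))\times M_n(\C)^s,$$
with $s$ fixed and $Y_0$ a point, such that a block sum $y\oplus y'$ lies in $Y_{n+n'}$ if and only if $y\in Y_n$ and $y'\in Y_{n'}$. We write $\ol Y_n=Y_n/\Un(n)$.
\end{definition}

Given $Y$ and $\ell\geqs 1$, let $B^\ell Y_n$ be the set of tuples $(y,\xi_1,\dots,\xi_\ell)$, where $y\in Y_n$ and the $\xi_i$ are Hermitian matrices commuting with one another and with $y$. This is again an additive system, and $B^\ell Y=B^{\ell-1}(B^1Y)$. A point of $B^\ell Y_n$ is a finite subset of $\R^\ell$, the joint spectrum of the $\xi_i$, labelled by the summands of $y$ on the joint eigenspaces. Let $S_j\subset B^\ell Y_n$ be the locus where this subset has $j$ elements. Then $S_1\cup\dots\cup S_j$ is closed, and $S_1=\R^\ell\times Y_n$. We denote the orbit spaces by $B^\ell\ol Y_n$ and $\ol S_j$.

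\begin{lemma}\label{bar}
With minima taken over $n=n_1+\dots+n_j$, $n_i\geqs1$, we have
$$\nu(S_j)\geqs\ell+j-1+\min\sum_i\nu(Y_{n_i}),\qquad \nu(\ol S_j)\geqs\ell+j-1+\min\sum_i\nu(\ol Y_{n_i}).$$
\end{lemma}

\begin{proof}
Order the $j$ points lexicographically, and record for each consecutive pair the first coordinate in which they differ. This divides the space of $j$--element subsets of $\R^\ell$ into the Fox--Neuwirth cells $\R^e$, each with $e\geqs\ell+j-1$. Over a cell, $S_j$ is a disjoint union of the spaces
$$\R^e\times\Big(\Un(n)\times_{\prod\Un(n_i)}\prod Y_{n_i}\Big),$$
with orbit spaces $\R^e\times\prod\ol Y_{n_i}$. Now apply (\ref{rules}).
\end{proof}

The second filtration is by isotropy. Let $\cC$ be the set of unitary groups of unital $*$--subalgebras of $M_N(\C)$. Every isotropy group in $Y_N$ belongs to $\cC$. Each $H\in\cC$ is conjugate to a group $\prod_{i=1}^b\Un(m_i)$ acting on $\C^N=\bigoplus\C^{m_i}\otimes\C^{d_i}$, and then
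\begin{equation}\label{fixed}
(Y_N)^H=Y_{d_1}\times\dots\times Y_{d_b}.
\end{equation}
A character $\cL$ restricts to the external product of the characters $\cL^{m_i}$. We call $H$ \emph{isotypic of type $(m,d)$} if $b=1$, $m_1=m$ and $d_1=d$.

Let $N_H$ be the normalizer of $H$, let $W_H=N_H/H$, and let $V_H\subset\mathfrak u(N)$ be the orthogonal complement of the $H$--fixed subspace. For a representation $V$ we write $S^{\infty V}=\colim_k(V^k)^+$. With $\Lambda_m$ as in the introduction, put
$$\lambda(m)=\tnu(\Lambda_m).$$
Note that $\Lambda_1=S^0$. Below, homotopy orbits of pointed spaces are taken in the pointed sense.

\begin{lemma}\label{isotropy}
Let $A$ be a pointed $\Un(N)$--CW complex with isotropy groups in $\cC$. Let $H_1,\dots,H_t$ represent the conjugacy classes in $\cC$, in order of increasing dimension. Up to homotopy, $A/\Un(N)$ has a natural increasing filtration with successive quotients $P_{H_1},\dots,P_{H_t}$, where
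$$P_H=\big(A^H\wedge (S^{\infty V_H}/H)\big)_{hW_H}.$$
We have $\tnu(P_H)\geqs\tnu(A^H)$. If $H$ is isotypic of type $(m,d)$, then $\tnu(P_H)=\tnu(A^H)+\lambda(m)$.
\end{lemma}

\begin{proof}
This is the usual argument with adjacent families of subgroups. Write $G=\Un(N)$. For a closed subgroup $L\leqs G$, let $\hat L\in\cC$ be the unitary group of the algebra generated by $L$. Then $A^L=A^{\hat L}$. Let $\cF_i$ be the family of those $L$ for which $\hat L$ is conjugate to one of $H_1,\dots,H_i$. Let $E\cF_i$ be its universal space and $\wt E\cF_i$ the unreduced suspension of $E\cF_i$. Since $E\cF_t$ is equivariantly contractible, the spaces $A\wedge E\cF_{i+}$ filter $A$ up to homotopy, with quotients $A\wedge E\cF_{i+}\wedge\wt E\cF_{i-1}$.

Let $H=H_i$. The inclusion of $A^H$ and the classifying map $EW_H\to E\cF_i$ give a $G$--map
$$\big(G_+\wedge_{N_H}(A^H\wedge EW_{H+})\big)\wedge\wt E\cF_{i-1}\longrightarrow A\wedge E\cF_{i+}\wedge\wt E\cF_{i-1}.$$
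If $\hat L$ is not conjugate to $H$, the $L$--fixed sets of both sides are contractible. If $\hat L=H$, then $g^{-1}Lg\leqs H$ only for $g\in N_H$, and both fixed sets are equivalent to $A^H$. So the map is a $G$--equivalence. By the double commutant theorem, a subgroup $L\leqs H$ lies in $\cF_{i-1}$ exactly when $V_H^L\neq0$. Hence
$$EW_{H+}\wedge\wt E\cF_{i-1}\simeq EW_{H+}\wedge S^{\infty V_H}$$
as $N_H$--spaces. Passing to orbits gives the formula for $P_H$, and the inequality follows from the Serre spectral sequence.

In the isotypic case, $V_H$ is a sum of copies of $\mathfrak{su}(m)$, so $S^{\infty V_H}/H=\Lambda_m$. The group $W_H=\PU(d)$ is connected, so taking homotopy orbits does not change the lowest cohomology group.
\end{proof}

The inequalities in the lemma also apply to cohomology with coefficients in a character $\cL$. Indeed, $\cL$ becomes trivial on a cyclic cover of $J$ of order prime to $p$. We apply the lemma to the one-point compactification of the induced cover, which has the same isotropy groups, and take the corresponding eigenspace of the deck group.

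\begin{corollary}\label{isocor}
For every additive system $Y$,
$$\nu(B^\ell\ol Y_N)\geqs\min\Big\{2\ell,\ \min_{md=N}\big(\nu(B^\ell Y_d)+\lambda(m)\big)\Big\}.$$
\end{corollary}

\begin{proof}
Apply Lemma~\ref{isotropy} to $(B^\ell Y_N)^+$. By Lemma~\ref{bar}, $\nu(B^\ell Y_d)\geqs\ell$ for all $d\geqs1$. So by (\ref{fixed}), the fixed set of a non-isotypic group has $\nu\geqs2\ell$.
\end{proof}

\section{The local contribution of a multiple summand}\label{Lambda-sec}

In this section we compute $\lambda(m)$.

\begin{theorem}\label{lambda}
For $k\geqs1$ we have $\lambda(p^k)=(2p-1)k+3$. If $m$ is not a power of $p$, then $\lambda(m)=\infty$.
\end{theorem}

We apply Lemma~\ref{isotropy} to a space whose orbit space is already understood. Let $C_N=C_N^\ell$ be the space of commuting $\ell$--tuples of Hermitian $N\times N$ matrices. This is $B^\ell$ of the system of trivial representations. We take $\ell$ large compared to $N$. The orbit space of $C_N^+$ is
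$$Q_N=\SP^N(\R^\ell)^+=\SP^N(S^\ell)/\SP^{N-1}(S^\ell).$$
By Nakaoka \cite{Nakaoka}, in degrees below $2\ell$ the space $Q_N$ is mod $p$ acyclic unless $N=p^k$. In that case its cohomology in this range has a basis indexed by the admissible Steenrod monomials of length $k$, so that
\begin{equation}\label{nak}
\tnu(Q_{N})=\ell+2N-2.
\end{equation}
Let $R_N=(C_N^+)_{h\PU(N)}$, and let $D_N$ be the mapping cone of $R_N\to Q_N$.

\begin{lemma}\label{RN}
Let $N\geqs2$. If $N$ is not a power of $p$, then $\nu(C_N)\geqs2\ell$ and $\tnu(D_N)\geqs2\ell$. If $N$ is a power of $p$, then
$$\nu(C_N)=\ell+2N-2\quad\text{and}\quad\tnu(D_N)=\ell+2N+2.$$
\end{lemma}

\begin{proof}
Put $R'_N=(C_N^+)_{h\Un(N)}$. As the groups are connected, $\nu(C_N)=\tnu(R_N)=\tnu(R_N')$.

We compute $\wt H^*(R_N')$ by the Leray spectral sequence of
$$\pi\colon(C_N)_{h\Un(N)}\longrightarrow\SP^N(\R^\ell),$$
with compact supports in the base. The fiber over a point with multiplicities $m_i$ is $B(\prod\Un(m_i))$. Let $T$ be the diagonal torus, $\mathfrak S_N$ the symmetric group, and $\varpi\colon(\R^\ell)^N\to\SP^N(\R^\ell)$ the quotient map. Restriction to diagonal matrices gives a map of sheaves
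$$R^q\pi_*\F\longrightarrow\big(\varpi_*\F\otimes H^q(BT)\big)^{\mathfrak S_N}.$$
On stalks this is the isomorphism $H^q(B\prod\Un(m_i))\cong H^q(BT)^{\prod\mathfrak S_{m_i}}$. The group $\mathfrak S_N$ permutes the monomial basis of $H^*(BT)=\F[x_1,\dots,x_N]$. Hence the $q$th row of the $E_2$--page is
$$\bigoplus_\mu H^*_c\big((\R^\ell)^N/\mathfrak S_\mu\big),$$
where $\mu$ runs over the orbits of monomials of degree $q$, and $\mathfrak S_\mu$ is the stabilizer of a representative. If $\mathfrak S_\mu\ne\mathfrak S_N$, this quotient is a product of at least two symmetric powers of $\R^\ell$, and has no compactly supported cohomology below degree $2\ell$. The remaining monomials are the powers of $x_1\cdots x_N$. Each contributes a copy of $\wt H^*(Q_N)$, in a row whose index is a multiple of $2N$.

If $N$ is not a power of $p$, it follows that $R_N'$, and hence $R_N$ and $D_N$, are acyclic below degree $2\ell$.

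Suppose $N$ is a power of $p$. By (\ref{nak}), the rows with $q>0$ vanish in total degree below $\ell+4N-2$. Since $4N-3\geqs2N+1$, the composite
\begin{equation}\label{composite}
\wt H^i(Q_N)\longrightarrow\wt H^i(R_N)\longrightarrow\wt H^i(R'_N)
\end{equation}
is bijective for $i\leqs\ell+2N+1$. This gives $\nu(C_N)$.

The fibration $B\Un(N)\to B\PU(N)\to K(\Z,3)$ yields a spectral sequence
$$H^a(K(\Z,3))\otimes\wt H^b(R_N')\Longrightarrow\wt H^{a+b}(R_N)$$
of modules over $H^*(K(\Z,3))$. By (\ref{composite}), the rows with $b\leqs\ell+2N+1$ consist of permanent cycles. So $E_2=E_\infty$ in total degree at most $\ell+2N+1$. The first non-zero reduced cohomology of $K(\Z,3)$ is in degree $3$, and that of $R_N'$ is in degree $\ell+2N-2$. Therefore $\wt H^i(Q_N)\to\wt H^i(R_N)$ is bijective for $i\leqs\ell+2N$, and is injective but not surjective for $i=\ell+2N+1$. This gives $\tnu(D_N)$.
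\end{proof}

\begin{proof}[Proof of Theorem~\ref{lambda}]
We use induction on $N\geqs2$, and apply Lemma~\ref{isotropy} to $C_N^+$. The first stage of the filtration of $Q_N$ is $R_N$, and the last quotient is $S^\ell\wedge\Lambda_N$. So there is a cofiber sequence
\begin{equation}\label{cofiber}
D'\longrightarrow D_N\longrightarrow S^\ell\wedge\Lambda_N,
\end{equation}
where $D'$ is filtered by the remaining quotients. The non-isotypic ones are acyclic below degree $2\ell$, and we may ignore them. The others are indexed by the factorizations $N=md$ with $1<m<N$, in order of increasing $m$, and have $\tnu=\lambda(m)+\nu(C_d)$.

If $N$ is not a power of $p$, then in each factorization one of $m$, $d$ is not a power of $p$. So $D'$ and $D_N$ are acyclic below degree $2\ell$. As $\ell$ is arbitrary, $\lambda(N)=\infty$. If $N=p$, there are no such factorizations, and Lemma~\ref{RN} gives $\lambda(p)=2p+2$.

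Now let $N=p^k$ with $k\geqs2$, and put $e=\ell+(2p-1)k+3$. Note that $2p^t-1\geqs t(2p-1)$ for $t\geqs1$. The quotient with $d=p^t$ has
$$\tnu=(2p-1)(k-t)+3+\ell+2p^t-2\geqs e-1,$$
with equality for $t=1$. The quotient with $t=1$ comes last in the filtration of $D'$, so its lowest cohomology group injects into that of $D'$. Hence $\tnu(D')=e-1$. On the other hand, $\tnu(D_N)=\ell+2p^k+2\geqs e$. The long exact sequence of (\ref{cofiber}) now gives $\tnu(S^\ell\wedge\Lambda_N)=e$.
\end{proof}

\section{A vanishing range for additive systems}\label{range-sec}

In this section we combine the two filtrations. We begin with the arithmetic of the resulting range.

Call an integer $N$ \emph{special} if $N=dp^j$ with $j\geqs1$ and $2\leqs d\leqs p+1$. This expression is unique, and we set
$$\delta(N)=\lambda(p^j)+2d-1=(2p-1)j+2d+2.$$
For $N\geqs1$, define
$$h(N)=\min_{N'\text{ special}}\big(\delta(N')+\max\{0,N-N'\}\big),\qquad f(N)=\min\{N,h(N)\}.$$
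Then $0\leqs f(N+1)-f(N)\leqs1$. If $N'=dp^j$ is special and $N''$ is the next special number, then $N''-N'\geqs2$, while $\delta(N'')-\delta(N')$ equals $2$ for $d\leqs p$ and $1$ for $d=p+1$. Consequently
\begin{equation}\label{h}
h(N)=\min\{\delta(N')+N-N',\ \delta(N'')\}\quad\text{for }N'\leqs N\leqs N'',
\end{equation}
and $h(N)=2p+5$ for $N\leqs2p$. In particular $h=\delta$ on special numbers.

\begin{lemma}\label{f}
The function $f$ has the following properties.
\begin{enumerate}
\item $f(n+1)=\min\{n,c_p(n)\}+1$ for $n\geqs2$.
\item $f(md)\leqs\lambda(m)+2d-1$ for all $m,d\geqs1$.
\item $f(a+b)\leqs f(a)+f(b)$.
\item Let $n=dp^j$ be special, with $d\leqs p$ and $\delta(n)<n$. If $a+b=n+1$ and $a,b\geqs2$, then $f(n+1)<f(a)+f(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $n\geqs2p$, formula (\ref{h}) gives $h(n+1)=c_p(n)+1$. For $n<2p$, both $h(n+1)-1$ and $c_p(n)$ exceed $n$.

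(2) For $m=1$ use $f(d)\leqs d$. By Theorem~\ref{lambda}, it remains to show that $f(dp^j)\leqs(2p-1)j+2d+2$ for $j\geqs1$. This is clear for $2\leqs d\leqs p+1$, and for $d=j=1$. If $d=1$ and $j\geqs2$, then $\delta(p^j)=(2p-1)j+3$. If $d\geqs p+2$, replace $(j,d)$ by $(j+1,\lceil d/p\rceil)$. This does not decrease $dp^j$ and does not increase the right-hand side, so we may use induction on $d$.

(3) Say $a\geqs b$. If $f(b)=b$, the claim holds because the increments of $f$ are at most $1$. Otherwise $f(b)=h(b)\geqs2p+5$ and $f(a)=h(a)$. Let $N''$ be the least special number with $N''\geqs a$. Then $h(a)\geqs\delta(N'')-1$ by (\ref{h}). Since $pN''$ is special and $a+b\leqs pN''$,
$$f(a+b)\leqs\delta(N'')+2p-1\leqs f(a)+2p<f(a)+f(b).$$

(4) Again say $a\geqs b$. By the last display we may assume $f(b)=b$. It then suffices to show that one of the $b$ increments of $f$ between $a$ and $n+1$ is zero. We have $n\ne2p$, since $\delta(2p)>2p$. Let $N'$ be the special number preceding $n$. If $d\geqs3$, then $n-N'=p^j\geqs3$ and $\delta(n)-\delta(N')=2$. If $d=2$, then $n-N'\geqs2$ and $\delta(n)-\delta(N')=1$. In both cases (\ref{h}) gives $h(n-1)=\delta(n)\leqs n-1$, so $f(n-1)=f(n)$.
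\end{proof}

\begin{remark}\label{numerics}
The inequality $2x-1\geqs3\log_2x$ holds for all integers $x\geqs1$, so $(2p-1)j+2d+2\geqs3\log_2(dp^j)+3$. Now $c_p(n)$ is either this expression with $dp^j=n$, or one less than this expression with $dp^j>n$. Thus $c_p(n)>3\log_2n+2$ for all $p$. The explicit values of $c_2$ give $c(n)<3\log_2n+4$. It follows that $c(2^k)=3k+3$ and that $c(n)\geqs n$ for $n\leqs14$, while $c_2(n)<n$ for $n\geqs15$. Odd primes can decide the minimum: $c(17)=c_3(17)=15$, whereas $c_2(17)=16$.
\end{remark}

\begin{proposition}\label{range}
Let $Y$ be an additive system with $\nu(B^1Y_d)\geqs2d$ for $1\leqs d\leqs N$. Then $\nu(\ol Y_N)\geqs f(N)$. Moreover, for $\ell>N$ we have $\nu(B^\ell Y_d)\geqs\ell+2d-1$ for $1\leqs d\leqs N$, and restriction to $\ol S_1=\R^\ell\times\ol Y_N$ gives an injection
$$H_c^{\ell+f(N)}(B^\ell\ol Y_N)\longrightarrow H_c^{f(N)}(\ol Y_N).$$
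\end{proposition}

\begin{proof}
Lemma~\ref{bar}, applied to $B^{\ell-1}(B^1Y)$, gives $\nu(B^\ell Y_d)\geqs\ell+2d-1$. By Corollary~\ref{isocor} and Lemma~\ref{f}(2),
$$\nu(B^\ell\ol Y_N)\geqs\ell+f(N).$$
By induction, $\nu(\ol Y_n)\geqs f(n)$ for $n<N$. So Lemmas~\ref{bar} and~\ref{f}(3) show that the complement of $\ol S_1$ has $\nu\geqs\ell+1+f(N)$. The remaining assertions follow from the long exact sequence.
\end{proof}

\section{Representation spaces}\label{rep-sec}

In this section we verify the hypothesis of Proposition~\ref{range} in the cases of interest. Let $X$ be an additive system of compact sets of representations (so $s=0$) containing the trivial representations. We regard $X_{n-1}$ as a subset of $X_n$ by adding a trivial summand. Let $X_n^\circ\subset X_n$ be the open set of representations with no trivial orthogonal summand. Then $X^\circ$ is an additive system, and
\begin{equation}\label{difference}
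\ol{X^\circ_n}=\ol X_n\setminus\ol X_{n-1}.
\end{equation}

\begin{lemma}\label{compare}
Let $X'\subset X$ be two such systems. Suppose that for $1\leqs n\leqs N$,
$$\nu\big(X_n\setminus(X_{n-1}\cup X_n')\big)\geqs2n-1\quad\text{and}\quad\nu(B^1X'^{\circ}_n)\geqs2n.$$
Then $\nu(B^1X_n^\circ)\geqs2n$ for $1\leqs n\leqs N$.
\end{lemma}

\begin{proof}
Put $A_n=X_n^\circ\setminus X_n'$. We first show that $\nu(A_n)\geqs2n-1$. Stratify $X_n\setminus(X_{n-1}\cup X_n')$ by the rank $e$ of the non-trivial part of the representation. The stratum $e=n$ is the open set $A_n$. For $1\leqs e<n$, the stratum is a bundle with fiber $A_e$ over $\Gr_e(\C^n)\setminus\Gr_e(\C^{n-1})$. This base is a union of Schubert cells of dimension at least $2(n-e)$, so by induction the stratum has $\nu\geqs2n-1$. The claim follows from (\ref{rules}).

Now consider a point $(y,\xi)$ of $B^1X_n^\circ$. Mark those eigenvalues of $\xi$ at which the summand of $y$ does not belong to $X'$. Suppose there are $j$ of them, with multiplicities $a_1,\dots,a_j$. Let $b_0,\dots,b_j$ be the total multiplicities in the complementary intervals of $\R$. The locus with given invariants is
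$$\R^j\times\Big(\Un(n)\times_L\Big(\prod_{i=1}^jA_{a_i}\times\prod_{i=0}^jB^1X'^{\circ}_{b_i}\Big)\Big),$$
where $L$ is the evident block diagonal group. It has $\nu\geqs j+\sum(2a_i-1)+\sum2b_i=2n$.

Since $X'$ is closed, $j$ can only decrease in a limit, and if $j$ is unchanged then $\sum a_i$ can only increase. Loci with the same $j$ and $\sum a_i$ are open and closed in their union. So these loci are the pieces of a filtration by closed sets, and (\ref{rules}) applies.
\end{proof}

\subsection{Unitary representations}

From now on, $X_n=\Hom(\Gamma,\Un(n))$.

\begin{proposition}\label{unitary}
For all $n\geqs1$ we have $\nu(B^1X_n^\circ)\geqs2n$.
\end{proposition}

\begin{proof}
If $\Gamma$ is free, the pair $(\Un(n)^r,\Un(n-1)^r)$ is $(2n-2)$--connected. Apply Lemma~\ref{compare}, with $X'$ the system of trivial representations.

Suppose $\Sigma$ is closed of genus $g\geqs2$. Let $\Sigma\to S^1\times S^1$ be the degree one map collapsing all handles but one, and let $X'_n=\Hom(\Z^2,\Un(n))\subset X_n$ be the resulting subsystem. We check the two hypotheses of Lemma~\ref{compare}.

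A point of $B^1X'^\circ_n$ is a commuting triple whose joint eigenvalues lie in
$$\big((S^1\times S^1)\setminus\{(1,1)\}\big)\times\R=\R^2\sqcup\R^2\sqcup\R^3.$$
Stratify by the total multiplicity in each of these three cells. The strata are induced from the spaces $C_a^2\times C_b^2\times C_e^3$ with $a+b+e=n$, and characters are trivial on them. Since $C^1_a=\R^{a^2}$ and $a^2+1\geqs2a$, Lemma~\ref{bar} gives $\nu(C_a^\ell)\geqs2a$ for $\ell\geqs2$. So $\nu(B^1X'^\circ_n)\geqs2n$.

The other hypothesis is clear for $n=1$, so let $n\geqs2$. It suffices to show, with coefficients in any character, that
\begin{equation}\label{torusmap}
H_i(X_n',X_{n-1}')\longrightarrow H_i(X_n,X_{n-1})
\end{equation}
is bijective for $i\leqs2n-3$ and surjective for $i=2n-2$. Let $\cM_n$ and $\cM_n'$ be the spaces of null-homotopic based maps to $B\Un(n)$ from $\Sigma$ and from the torus. For a closed surface of genus $g\geqs1$, the natural map from the representation space to the mapping space is $(2g(n-1)+1)$--connected, and it is a weak equivalence for $n=1$ \cite[Proposition 4.9]{Ra1}, \cite[Theorem 3.4]{Ra2}. By the five lemma:
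\begin{itemize}
\item $H_i(X_n,X_{n-1})\to H_i(\cM_n,\cM_{n-1})$ is bijective for $i\leqs2n-2$;
\item $H_i(X'_n,X'_{n-1})\to H_i(\cM'_n,\cM'_{n-1})$ is bijective for $i\leqs2n-3$ and surjective for $i=2n-2$.
\end{itemize}
The homotopy fiber of $\cM_{n-1}\to\cM_n$ is $\Map_*(\Sigma,S^{2n-1})$. Its first non-zero homotopy group is $\pi_{2n-3}=H^2(\Sigma;\Z)$, and likewise for the torus. So both pairs of mapping spaces are $(2n-3)$--connected, and the degree one map induces an isomorphism on the relative $\pi_{2n-2}$. The relative Hurewicz theorem now gives the required properties of (\ref{torusmap}).
\end{proof}

\subsection{General linear representations}

In this subsection $\Sigma$ is closed of genus $g\geqs2$, and $\cR_n=\Hom(\Gamma,\GL(n,\C))$. Dimensions of varieties and stacks are complex dimensions. The variety $\cR_n$ is irreducible of dimension $(2g-1)n^2+1$ \cite{RBC}. So it is a complete intersection in $\GL(n,\C)^{2g}$, being a fiber of the product of commutators map to $\SL(n,\C)$. It is smooth at each representation whose endomorphisms are all scalar \cite{Goldman}.

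\begin{proposition}\label{complex}
For every character $\cL$ and all $i<2n$, we have $H^i(\cR_n,X_n;\cL)=0$.
\end{proposition}

\begin{proof}
For $n=1$ the inclusion is a homotopy equivalence, so let $n\geqs2$. Fix a complex structure on $\Sigma$, with canonical bundle $\omega$. As an analytic space, $\cR_n$ is the moduli space of holomorphic bundles $\cE$ with a holomorphic connection and a frame at the base point \cite{Simpson}. Let $Z_n\subset\cR_n$ be the closed analytic subset where $\cE$ is not semistable. It is disjoint from $X_n$.

\emph{Step 1: the inclusion $X_n\subset\cR_n\setminus Z_n$ is a homotopy equivalence.}
Let $\mathcal B$ be the moduli space of framed semistable bundles of rank $n$ and degree $0$, and let $q\colon\cR_n\setminus Z_n\to\mathcal B$ forget the connection. The restriction of $q$ to $X_n$ is a homotopy equivalence, by the Yang--Mills flow \cite{Dask,Rade}. The fibers of $q$ are affine spaces of connections. If $q$ has local sections, then a partition of unity gives a global section, and convex combinations give a deformation retraction onto it.

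We obtain local sections from the Szeg\H{o} kernel (compare \cite{BZB}). Given $\cE_0\in\mathcal B$, there is a bundle $\cF$ such that $\cE_0\otimes\cF$ has no cohomology \cite{Faltings}. The same holds for $\mathcal V=\cE\otimes\cF$ when $\cE$ is near $\cE_0$. Then $\mathcal V\boxtimes(\mathcal V^*\otimes\omega)$ has no cohomology on $\Sigma\times\Sigma$. So it has a unique meromorphic section whose only pole is a simple one along the diagonal, with residue the identity. This section depends holomorphically on $\cE$. Its constant term along the diagonal is a holomorphic connection on $\cE\otimes\cF'$, where $\cF'=\cF\otimes\omega^{-1/2}$ has degree $0$. Take the partial trace of the connection form over $\cF'$, subtract a fixed connection form on $\det\cF'$, and divide by $\rk\cF'$. The result is a connection on $\cE$.

\emph{Step 2: $Z_n$ has codimension at least $n$.}
The connections on $\cE$, if there are any, form an affine space of dimension $(g-1)n^2+\dim\End(\cE)$. Let $I$ be the stack of pairs $(\cE,\xi)$ with $\xi\in\End(\cE)$, where $\cE$ is not semistable and admits a connection. Then $\dim Z_n\leqs gn^2+\dim I$, so it suffices to show that
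\begin{equation}\label{I}
\dim I\leqs(g-1)n^2+1-n.
\end{equation}
The bundles that are not semistable have codimension at least $g(n-1)+1$ in the stack of all bundles, which has dimension $(g-1)n^2$ \cite{AB}. This proves (\ref{I}) on the locus where $\xi$ is scalar.

Consider next pairs with $\xi$ nilpotent, and fix the numerical classes $e_k$ of the sheaves $\im\xi^k/\im\xi^{k+1}$. These sheaves form a chain of surjections, and the stack of such chains has dimension $-\sum\chi(e_k,e_k-e_{k+1})$. The stack of pairs has relative dimension $-\sum\chi(e_k,e_{k+1})$ over it \cite[Proposition 3.1]{Schiffmann}, \cite[Section 5]{MS}. So it has dimension at most $(g-1)\sum(\rk e_k)^2$, and the sum is the dimension of the centralizer of $\xi$ at a general point of $\Sigma$.

A general $\xi$ has constant eigenvalues, say $t$ distinct ones, and splits $\cE$ accordingly. So each stratum of $I$ has dimension at most $t+(g-1)z$, where $z$ is the dimension of the generic centralizer. If $t=1$ and $\xi$ is not scalar, then $z\leqs n^2-2(n-1)$, and (\ref{I}) holds. If $t\geqs2$, then
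$$n^2-z\geqs(t-1)(2n-t)\geqs2(n-1)+(t-2).$$
The dimension is then at most $(g-1)n^2-2n+4$, which gives (\ref{I}) for $n\geqs3$. The case $n=t=2$ does not occur. Indeed, summands of a bundle with a connection have degree $0$ by Weil's theorem, so $\cE$ would be semistable.

\emph{Step 3: the set $Z_n'\subset Z_n$ of representations with a non-scalar endomorphism has codimension at least $2n$ in $\cR_n$.}
Such a representation commutes with a non-trivial idempotent, or with a non-zero $\xi$ satisfying $\xi^2=0$.

In the first case it is conjugate into $\cR_a\times\cR_b$, with $a+b=n$. It lies over a proper closed subset of this irreducible variety, since one of the two underlying bundles is not semistable. These representations form a set of dimension at most $(2g-1)(a^2+b^2)+1+2ab$. The codimension is at least $(4g-4)ab\geqs2n$.

In the second case let $a=\rk\xi$ and $b=n-2a$. The conjugacy class of $\xi$ has dimension $e=2a(n-a)$. Its centralizer has Levi factor $\GL(a,\C)\times\GL(b,\C)$ and unipotent radical of dimension $u=e-a^2$, so $a^2+b^2+u=n^2-e$. The Levi part of the representation again lies in a proper closed subset of $\cR_a\times\cR_b$, because extensions of semistable bundles of degree $0$ are semistable. The lines $\C\xi$ form a family of dimension $e-1$. So these representations form a set of dimension at most
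$$(2g-1)(a^2+b^2)+1+2gu+(e-1).$$
The codimension is at least $(2g-3)e+a^2+1\geqs2n$.

\emph{Step 4: conclusion.}
On a local complete intersection, a local system shifted by the dimension is perverse \cite[Theorem 5.1.20]{Dimca}. So by Step 3, the cohomology of $\cR_n$ with supports in $Z_n'$ vanishes below degree $2n$. The set $Z_n\setminus Z_n'$ lies in the smooth locus and has real codimension at least $2n$ by Step 2. So the cohomology of $\cR_n\setminus Z_n'$ with supports in this set also vanishes below degree $2n$. Hence $H^i(\cR_n,\cR_n\setminus Z_n;\cL)=0$ for $i<2n$, and Step 1 completes the proof.
\end{proof}

To obtain an additive system we use the Kempf--Ness set
$$\mathcal K_n=\Big\{\rho\in\cR_n:\sum_i[\rho(\gamma_i),\rho(\gamma_i)^*]=0\Big\}.$$
It is a deformation retract of $\cR_n$, and $\mathcal K_n/\Un(n)\cong\fX_\Gamma(\GL(n,\C))$ \cite{Schwarz}. Given $\tau\geqs1$, let $X_n^\C\subset\mathcal K_n$ be the compact set where the operator norms $\|\rho(\gamma_i)^{\pm1}\|$ are at most $\tau$. Then $X^\C$ is an additive system containing $X$. By semi-algebraic triviality \cite[Theorem 9.3.2]{BCR}, for each $n$ the inclusions
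$$X_n^\C\subset\mathcal K_n\quad\text{and}\quad\ol{X^\C_n}\subset\mathcal K_n/\Un(n)$$
are homotopy equivalences once $\tau$ is large. Each argument below involves finitely many ranks, and we choose $\tau$ large enough for all of them.

\begin{corollary}\label{KN}
In these ranks, $\nu(X_n^\C\setminus X_n)\geqs2n$ and $\nu(B^1(X^\C)^\circ_n)\geqs2n$.
\end{corollary}

\begin{proof}
The first inequality is Proposition~\ref{complex}. Applied in ranks $n$ and $n-1$, together with (\ref{rules}), it gives $\nu(X_n^\C\setminus(X_{n-1}^\C\cup X_n))\geqs2n-1$. Now apply Lemma~\ref{compare} to $X\subset X^\C$, using Proposition~\ref{unitary}.
\end{proof}

\section{Stable moduli spaces and the stable range}\label{stable-sec}

In this section we prove parts (1) and (2) of Theorem~\ref{B}. Write $M_n=\fX_\Gamma(\Un(n))$ and $M_n^\C=\fX_\Gamma(\GL(n,\C))$. By \cite[Section 4]{LR}, the determinant identifies the fundamental groups of these spaces with $\pi_1J=\Z^r$. Moreover, the inclusions of $\fX_\Gamma(\SU(n))$ and $\fX_\Gamma(\SL(n,\C))$ lift to homotopy equivalences with their universal covers.

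\begin{lemma}\label{cover}
Let $(M,M')$ be a pair of connected spaces over $J$, each with the homotopy type of a finite complex and with $\pi_1$ mapping isomorphically to $\pi_1J$. If $H^i(M,M';\cL)=0$ for all characters $\cL$ and all $i\leqs e$, then the universal covers satisfy $H_i(\wt M,\wt M';\F_p)=0$ for $i\leqs e$.
\end{lemma}

\begin{proof}
Suppose $H_i(\wt M,\wt M';\F)$ is the first non-zero group. It is a finitely generated module over $\F[\Z^r]$. By the Nullstellensatz, its tensor product with some one-dimensional module is non-zero. This tensor product is the $i$th homology group of $(M,M')$ with coefficients in a character, so $i>e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
By (\ref{difference}) and Propositions~\ref{range} and~\ref{unitary},
\begin{equation}\label{step}
H^i(M_N,M_{N-1};\cL)=0\quad\text{for }i<f(N).
\end{equation}
For closed $\Sigma$ the same holds for $M^\C_N$, by Corollary~\ref{KN}. For free $\Gamma$ the complex case follows from the unitary one, since $\fX_\Gamma(\SU(n))$ is a deformation retract of $\fX_\Gamma(\SL(n,\C))$ \cite{FL}.

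The function $f$ is non-decreasing. So Lemmas~\ref{f}(1) and~\ref{cover} give
$$H_i(\fX_\Gamma(G_N),\fX_\Gamma(G_n);\F_p)=0\quad\text{for }N>n\text{ and }i\leqs\min\{n,c_p(n)\}.$$
These spaces are simply connected and have finitely generated homology. So the same vanishing holds over $\Z_{(p)}$, and by the Whitehead theorem it holds for the localized relative homotopy groups. Now let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(1)]
For free $\Gamma$, the result follows from Lawson's equivalence $\colim_nM_n\simeq(S^1)^r$ \cite{Lawson} and from \cite{FL}. For closed $\Sigma$ and $G_n=\SU(n)$, it is proven in \cite[Section 5]{LR}. It remains to show, for closed $\Sigma$, that $\fX_\Gamma(\SU)\to\fX_\Gamma(\SL)$ is a weak equivalence.

Fix $N$ and $k$, and let $\Un(N)$ act diagonally on $\C^{kN}=\C^N\otimes\C^k$. Stabilization $X_N^\C\to X_{kN}^\C$ is equivariant for this action. So it gives a factorization
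$$\big(\ol{X_N^\C},\ol X_N\big)\longrightarrow\big(X_{kN}^\C/\Un(N),\,X_{kN}/\Un(N)\big)\longrightarrow\big(\ol{X^\C_{kN}},\ol X_{kN}\big).$$
The isotropy groups of $\Un(N)$ on $X^\C_{kN}$ lie in $\cC$. For $H\in\cC$ as in (\ref{fixed}), the $H$--fixed set of $X_{kN}^\C\setminus X_{kN}$ is
$$\prod X^\C_{kd_i}\setminus\prod X_{kd_i},$$
which has $\nu\geqs2k$ by Corollary~\ref{KN}. By Lemma~\ref{isotropy}, the middle pair has no homology below degree $2k$, with coefficients in any character. Therefore
$$H_i(M_N^\C,M_N;\cL)\longrightarrow H_i(M_{kN}^\C,M_{kN};\cL)$$
is zero for $i<2k$.

By (\ref{step}), its complex analogue, and Remark~\ref{numerics}, this map is an isomorphism once $N$ exceeds a bound depending only on $i$. So its source vanishes for such $N$. Lemma~\ref{cover} now shows that $\fX_\Gamma(\SU(N))\to\fX_\Gamma(\SL(N,\C))$ is a mod $p$ homology isomorphism, for all $p$, in a range tending to infinity with $N$. The spaces are simply connected and of finite type, so the map of colimits is a weak equivalence.
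\end{proof}

\section{Unstable homotopy groups}\label{sharp-sec}

In this section we prove that the range is sharp. Until the last two proofs, $\Gamma=F_2$ and $X_n=\Un(n)^2$.

The \emph{weight} of $(g_1,g_2)\in X_n$ is $\rk(g_1-1)+\rk(g_2-1)$. It is additive under block sums. A point of $X_n^\circ$ has weight at least $n$, because the subspaces $W_i=\im(g_i-1)$ span $\C^n$. Let $E_n\subset X_n^\circ$ be the closed subset where the weight equals $n$, so that $\C^n=W_1\oplus W_2$. Then $E$ is an additive system. The set $E_n$ is the disjoint union of the open and closed subsets $E_{a,b}$ on which $\dim W_1=a$ and $\dim W_2=b$, where $a+b=n$.

\begin{lemma}\label{edge}
We have $\nu(E_n)\geqs n^2$, and hence $\nu(B^1E_n)\geqs2n$. For $d\geqs2$ and $\ell\geqs3$, we have $H_c^{\ell+2d-1}(B^\ell E_{d-1,1})\ne0$.
\end{lemma}

\begin{proof}
The subspace $W_2$ is the graph of a linear map $W_1^\perp\to W_1$, and polar decomposition identifies it unitarily with $W_1^\perp$. Applying the Cayley transform to $g_i|_{W_i}$ exhibits $E_{a,b}$ as a vector bundle over $\Gr_a(\C^n)$, with fiber
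$$\mathfrak u(a)\oplus\mathfrak u(b)\oplus\Hom(\C^b,\C^a)$$
of dimension $n^2$. With Lemma~\ref{bar}, this proves the first sentence.

In $B^\ell E_{d-1,1}$, the strata $S_j$ with $j<d$ satisfy
$$\nu(S_j)\geqs\ell+j-1+\min\sum n_i^2\geqs\ell+2d.$$
So it suffices to show that $H_c^{\ell+2d-1}(S_d)\ne0$. A point of $S_d$ consists of $d$ distinct points of $\R^\ell$, each carrying a line in $\C^d$ and a label in $E_{1,0}\cong\R$ or $E_{0,1}\cong\R$. The lines are orthogonal, and exactly one label lies in $E_{0,1}$. Translate that point to the origin, and write $\R^\ell\setminus0$ as the union of a ray and a copy of $\R^\ell$.

The closed subset of $S_d$ where the other $d-1$ points lie on the ray is the product of $\R^\ell\times\R^{d-1}\times\R^d$ with the flag manifold of $\C^d$. It has non-zero cohomology in degree $\ell+2d-1$. By the Fox--Neuwirth decomposition, its complement has $\nu\geqs\ell+(\ell+d-2)+d\geqs\ell+2d+1$. So this class extends to $S_d$.
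\end{proof}

In particular Proposition~\ref{range} applies to $E$, and $\nu(\ol E_n)\geqs f(n)$ for all $n$.

\begin{lemma}\label{special}
If $N=dp^j$ is special and $\delta(N)\leqs N$, then $H_c^{\delta(N)}(\ol E_{(d-1)p^j,\,p^j})\ne0$.
\end{lemma}

\begin{proof}
Note that $f(N)=\delta(N)$. Put $(a,b)=((d-1)p^j,p^j)$, take $\ell$ large, and apply Lemma~\ref{isotropy} to $(B^\ell E_{a,b})^+$. The non-isotypic quotients are acyclic below degree $2\ell$. The fixed set of the isotypic group $\Un(m)$ is $B^\ell E_{a/m,b/m}$, and is empty unless $m$ divides $p^j$. By Proposition~\ref{range} and Lemma~\ref{f}(2), all the quotients have $\tnu\geqs\ell+f(N)$.

The last isotypic quotient that occurs has $m=p^j$. By Lemma~\ref{edge} it has
$$\tnu=\ell+2d-1+\lambda(p^j)=\ell+f(N).$$
Its lowest cohomology group therefore injects into $H_c^{\ell+f(N)}(B^\ell\ol E_{a,b})$. The injection in Proposition~\ref{range} respects the decomposition by $(a,b)$, and this completes the proof.
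\end{proof}

\begin{proposition}\label{class}
Suppose $c=c_p(n)<n$. Then $H_c^{c+1}(\ol E_N)\ne0$ for some $N>n$.
\end{proposition}

\begin{proof}
The hypothesis forces $n\geqs2p$. Let $N'\leqs n<N''$ be consecutive special numbers. If $c+1=\delta(N'')$, apply Lemma~\ref{special} to $N''$.

Otherwise, by (\ref{h}), we have $n=N'=dp^j$ with $d\leqs p$, and $c=\delta(n)$. Take
$$N=n+1,\qquad(a,b)=((d-1)p^j+1,\ p^j).$$
Then $f(N)=c+1$. As $a$ and $b$ are coprime, the only isotypic group with fixed points in $B^\ell E_{a,b}$ is the center. So for large $\ell$, Lemma~\ref{isotropy} gives
$$\nu(B^\ell\ol E_{a,b})\geqs\ell+2N-1>\ell+c+2.$$
Let $O\subset B^\ell\ol E_{a,b}$ be the complement of $\ol S_1$. By this inequality, $H_c^{c+1}(\ol E_{a,b})$ surjects onto $H_c^{\ell+c+2}(O)$. We show that the latter group is non-zero.

The closed stratum $\ol S_2\subset O$ has an open and closed subset
$$\{(x,x')\in\R^\ell\times\R^\ell:x\ne x'\}\times\ol E_{a-1,b}\times\ol E_{1,0}.$$
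The three factors have non-zero compactly supported cohomology in degrees $\ell+1$, $c$ and $1$, the second by Lemma~\ref{special}. So $H_c^{\ell+c+2}(\ol S_2)\ne0$.

Any decomposition $N=n_1+\dots+n_t$ with $t\geqs3$ can be grouped into two sums, each at least $2$. So Lemma~\ref{f}(3) and (4) give $\sum f(n_i)\geqs c+2$. By Lemma~\ref{bar}, $\nu(O\setminus\ol S_2)\geqs\ell+c+4$. Hence the class on $\ol S_2$ extends to $O$.
\end{proof}

To carry this class into the character variety we use Miller's splitting. Let $X_N^{\leqs w}\subset X_N$ be the subset of weight at most $w$, and let $M_N^{\leqs w}\subset M_N$ be its image.

\begin{lemma}\label{Miller}
The map $H_*(M_N^{\leqs w};\F_p)\to H_*(M_N;\F_p)$ is injective.
\end{lemma}

\begin{proof}
The filtration of $\Un(N)_+$ by $\rk(g-1)$ splits stably \cite{Miller}. The splitting is equivariant for conjugation, since it is given by Pontryagin--Thom collapses for the polar decomposition, applied fiberwise over Grassmannians \cite{Crabb} (see also \cite[Section 2]{AGG}). Taking the smash product of two copies, we see that $(X_N^{\leqs w})_+\to(X_N)_+$ is the inclusion of a wedge summand in the $\Un(N)$--equivariant stable category.

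For a compact Lie group $G$, the functor $A\mapsto\wt H^*(A/G;\F_p)$ is Bredon cohomology with constant coefficients, and it extends to the equivariant stable category \cite{LMM}. So restriction from $M_N$ to $M_N^{\leqs w}$ is surjective in cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(3)]
First let $\Gamma=F_2$ and $G_n=\SU(n)$, and use homology with coefficients in $\F_p$. Put $c=c_p(n)$, which is larger than $2$, and take $N$ as in Proposition~\ref{class}. Since $M_N^{\leqs N}\setminus M_{N-1}^{\leqs N}=\ol E_N$, we have
$$H_{c+1}(M_N^{\leqs N},M_{N-1}^{\leqs N})\ne0.$$
The non-trivial part of a representation has rank at most its weight, so $M_N^{\leqs N}=M_{N'}^{\leqs N}$ for all $N'\geqs N$. By Lemma~\ref{Miller}, the homology of this space injects into that of $\colim_{N'}M_{N'}\simeq S^1\times S^1$. Hence $H_{c+1}(M_N^{\leqs N})=0$, and so $H_c(M_{N-1}^{\leqs N})\ne0$. A second application of Lemma~\ref{Miller} gives $H_c(M_{N-1})\ne0$. By (\ref{step}), the map $H_c(M_n)\to H_c(M_{N-1})$ is surjective. Thus $H_c(M_n)\ne0$.

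The universal cover of $M_n$ is homotopy equivalent to $\fX_{F_2}(\SU(n))$, which is $p$--locally $(c-1)$--connected by parts (1) and (2). If it were $p$--locally $c$--connected, then $H_c(M_n)$ would equal $H_c(S^1\times S^1)=0$. So
$$\pi_c(\fX_{F_2}(\SU(n)))\otimes\Z_{(p)}\ne0.$$
The group $\pi_c$ is finitely generated. Since $c<n$, part (2) at a prime larger than $n$ shows that it is finite. So it has an element of order $p$. The same holds for $\SL(n,\C)$ by \cite{FL}.

Finally, any surjection $\Gamma\to F_2$ splits. So $\fX_{F_2}(G_n)$ is a retract of $\fX_\Gamma(G_n)$, with the trivial representation as base point, and the result follows. Non-Abelian free groups and closed surface groups of genus at least $2$ all surject onto $F_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For $n\geqs15$ we have $2<c(n)<n$ by Remark~\ref{numerics}. The homotopy groups of $\fX_\Gamma(G_n)$ are finitely generated, so Theorem~\ref{B}(1) and (2), applied at all primes, give the isomorphisms for $i<c(n)$. If $c_p(n)>c(n)$, they also show that $\pi_{c(n)}\otimes\Z_{(p)}=0$. This includes all $p>n$, so $\pi_{c(n)}$ is finite. If $c_p(n)=c(n)$, then $p$ divides its order by Theorem~\ref{B}(3).
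\end{proof}

We close with three questions that the argument leaves open.

\begin{question}
Is $\fX_\Gamma(G_n)\to\fX_\Gamma(G_\infty)$ also $c(n)$--connected for $2\leqs n\leqs14$? The values $c(2)=6$ and $c(3)=8$ agree with the homeomorphisms $\fX_{F_3}(\SU(2))\cong S^6$ and $\fX_{F_2}(\SU(3))\cong S^8$ of \cite{FL}.
\end{question}

\begin{question}
What is the finite group $\pi_{c(n)}(\fX_\Gamma(G_n))$, as a module over the mapping class group of $\Sigma$?
\end{question}

\begin{question}
Is the integral stable range also logarithmic for the orthogonal and symplectic groups, and for non-orientable surfaces?
\end{question}

\end{document}
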